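# A short proof of White's maximum principle for minimal varifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** White proved that an $m$-dimensional varifold that minimizes area to first order in a Riemannian manifold stays a definite distance from each strongly $m$-convex boundary point. We prove this by testing the first variation with $(\varepsilon-u)_+^2\nabla u$, where $u=x_n+|x|^4$ in an arbitrary boundary chart. The proof is one compactness argument and one application of the product rule. It needs no distance function, parallel hypersurfaces, adapted frame or convex barrier function. The same computation gives White's theorems on bounded mean curvature and on limits, and the free boundary maximum principle of Li and Zhou.

## 1. Introduction

Let $N$ be a smooth Riemannian $n$-manifold with boundary, not necessarily complete, and let $1\le m\le n-1$. Let $\nu$ be the inward unit normal of $\partial N$. Its second fundamental form is $\mathrm{II}(e,e)=-\langle\nabla_e\nu,e\rangle$, with eigenvalues $\kappa_1\le\dots\le\kappa_{n-1}$.

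An *$m$-varifold* $V$ in $N$ is a Radon measure on the bundle of pairs $(x,P)$, where $P\subset T_xN$ is an $m$-plane. Its projection to $N$ is $\mu_V$, and $\operatorname{spt}V$ means the support of $\mu_V$. Its first variation is [S, §39]
$$
\delta V(X)=\int \operatorname{div}_PX\,dV(x,P),\qquad \operatorname{div}_PX=\sum_{i=1}^m\langle\nabla_{e_i}X,e_i\rangle ,
$$
where $e_1,\dots,e_m$ is an orthonormal basis of $P$.

Call a vector field $X$ *admissible* if it is $C^1$, has compact support, and satisfies $\langle X,\nu\rangle\ge0$ on $\partial N$. The varifold $V$ *minimizes area to first order* if $\delta V(X)\ge0$ for every admissible $X$.

**Theorem 1** (White [W1, Theorem 1]). *Suppose that $\kappa_1+\dots+\kappa_m>0$ at $p\in\partial N$. Then there is $r>0$ such that $\operatorname{dist}(p,\operatorname{spt}V)\ge r$ for every $m$-varifold $V$ that minimizes area to first order in $N$.*

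### Previous proofs

The codimension one case is due to Solomon and White [SW], and the case of smooth minimal submanifolds to Jorge and Tomi [JT]. I know of two routes to the general case.

1. **Parallel hypersurfaces.** White [W1] extends $N$ past its boundary and constructs a hypersurface $\Sigma$ that touches $N$ from outside to second order. He takes the signed distance $d$ to $\Sigma$ and controls the principal curvatures of its level sets. He then diagonalizes the derivative of $\phi(d)\nabla d$ in a principal frame and orders its eigenvalues. Li and Zhou [LZ] carry this method over to free boundaries. There the distance function is unsuitable, so they construct two orthogonal foliations and estimate the resulting off-diagonal terms.

2. **Convex barriers.** White [W2, Theorem 2.6 and Corollary 2.8] shows that the support of a stationary varifold obeys a maximum principle for functions $f$ whose Hessian has positive trace on *every* $m$-plane. He tests with a truncation of $f\nabla f$ and discards the nonnegative term $df\otimes df$. A second theorem [W2, Theorem 7.1] passes from such functions to the curvature of $\partial N$. This route is written for two-sided variations, but can be adapted to Theorem 1. Related arguments in [GLMM] and [G, Lemma 2.3] also start from a Hessian inequality on all planes.

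### What is new

The theorem is White's, and the contribution here is a simpler proof. We keep the gradient term that the second route discards. This term controls every plane that is not nearly tangent to $\partial N$. It is therefore enough to know the sign of the Hessian **at the single point $p$, on planes tangent to $\partial N$**. For the last coordinate of any boundary chart, that sign is exactly the hypothesis of the theorem. Thus both the geometric construction in the first route and the barrier theorem in the second can be omitted.

The ingredients have precedents. Truncated gradient fields are standard (see [W1], [W2]), and the fourth-order perturbation is taken from [W1]. The compactness step is the usual proof of Finsler's lemma on quadratic forms [F]; compare the treatment of boundary convexity in [HL]. Related test-function arguments for mean curvature flow appear in [AS]. No result from these papers is used below.

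## 2. Proof of Theorem 1

Write $\nabla^Pu$ for the orthogonal projection of $\nabla u$ to $P$, and $\operatorname{tr}_P$ for the trace of a bilinear form over $P$.

**The function.** Choose any chart $x$ that identifies a neighborhood of $p$ with the half-space $\{x_n\ge0\}\subset\mathbf R^n$ and sends $p$ to $0$. In this chart put
$$
u=x_n+|x|^4,\qquad K_\varepsilon=\{u\le\varepsilon\}.
$$
The sets $K_\varepsilon$ are compact neighborhoods of $p$, and they shrink to $p$ as $\varepsilon\downarrow0$.

The functions $u$ and $x_n$ agree to second order at $p$, and $\nabla x_n=|\nabla x_n|\,\nu$ along $\partial N$. So at $p$ we have $\nabla u=c\nu$ with $c>0$, and $\nabla^2u=-c\,\mathrm{II}$ on $T_p\partial N$. An $m$-plane $P\subset T_pN$ with $\nabla^Pu=0$ is therefore tangent to $\partial N$, and satisfies
$$
\operatorname{tr}_P\nabla^2u=-c\operatorname{tr}_P\mathrm{II}\le-c\,(\kappa_1+\dots+\kappa_m)<0. \tag{1}
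$$
(Indeed, $\operatorname{tr}_P\mathrm{II}=\sum a_i\kappa_i$, where $a_i\in[0,1]$ is the squared length of the projection to $P$ of the $i$th principal direction, and $\sum a_i=m$.)

**The choice of $\varepsilon$.** For all small $\varepsilon>0$,
$$
\varepsilon\operatorname{tr}_P\nabla^2u<2\,|\nabla^Pu|^2\qquad\text{for all }x\in K_\varepsilon\text{ and all $m$-planes }P\subset T_xN. \tag{2}
$$
Otherwise there are $\varepsilon_j\downarrow0$ and planes $P_j$ at points of $K_{\varepsilon_j}$ with
$$
0\le 2\,|\nabla^{P_j}u|^2\le\varepsilon_j\operatorname{tr}_{P_j}\nabla^2u .
$$
A subsequence of the $P_j$ converges to a plane $P\subset T_pN$. Then $\nabla^Pu=0$ and $\operatorname{tr}_P\nabla^2u\ge0$, contradicting (1).

Fix $\varepsilon$ so small that (2) holds and $\langle\nabla u,\nu\rangle>0$ on $K_\varepsilon\cap\partial N$.

**The test field.** Let $w=\max(\varepsilon-u,0)$. The field $X=w^2\nabla u$, extended by zero, is admissible. On the open set $U=\{u<\varepsilon\}$ we have $0<w\le\varepsilon$, so the product rule and (2) give
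$$
\operatorname{div}_PX=w^2\operatorname{tr}_P\nabla^2u-2w\,|\nabla^Pu|^2
\le\frac{w^2}{\varepsilon}\Big(\varepsilon\operatorname{tr}_P\nabla^2u-2\,|\nabla^Pu|^2\Big)<0. \tag{3}
$$
Outside $U$ we have $\operatorname{div}_PX=0$. Hence $\delta V(X)\ge0$ forces $\mu_V(U)=0$. Since $U$ is an open neighborhood of $p$ that does not depend on $V$, the theorem follows. ∎

## 3. Other consequences of the same computation

Nothing in this section is needed for Theorem 1.

### Bounded mean curvature and limits

The next statement contains Theorems 2, 3, 5 and 6 of [W1]. These are all the other theorems of that paper that concern arbitrary codimension. As in [W1], convergence of manifolds is expressed locally as convergence of metrics on a fixed manifold.

**Theorem 2.** *Let $g$ be the metric of $N$, let $p\in\partial N$, and let $h$ be a real number with $h<\kappa_1(p)+\dots+\kappa_m(p)$. There is an open neighborhood $U$ of $p$ with the following properties.*

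*(a) There is a $C^\infty$ admissible field $X$ such that $X(p)$ is a positive multiple of $\nu(p)$ and, for every $m$-varifold $V$,*
$$\delta V(X)\le-h\int|X|\,d\mu_V .$$

*(b) The set $U$ is disjoint from $\operatorname{spt}V$ whenever*
$$
\delta V(Y)+h\int|Y|\,d\mu_V\ge0\quad\text{for all admissible }Y. \tag{4}
$$

*(c) Suppose that smooth metrics $g_i$ converge to $g$ locally in $C^1$, and that $V_i$ satisfies (4) with respect to $g_i$. Then $U\cap\operatorname{spt}V_i=\emptyset$ for all large $i$. In particular, no limit of the sets $\operatorname{spt}V_i$ contains $p$.*

*Proof.* Keep the same $u$, and put $T(x,P)=\operatorname{tr}_P\nabla^2u+h|\nabla u|$. If $P\subset T_pN$ and $\nabla^Pu=0$, then as in (1),
$$T(p,P)\le c\,(h-\kappa_1-\dots-\kappa_m)<0.$$
The argument for (2) therefore gives $\varepsilon\in(0,1]$ such that
$$
\varepsilon T<2\,|\nabla^Pu|^2\ \text{ for all $m$-planes over }K_\varepsilon,\qquad \langle\nabla u,\nu\rangle>0\ \text{ on }K_\varepsilon\cap\partial N. \tag{5}
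$$
Let $\phi(t)=e^{-2/(\varepsilon-t)}$ for $t<\varepsilon$, and $\phi(t)=0$ otherwise. Then $\phi$ is smooth, and $\phi'\le-2\phi/\varepsilon$ on $[0,\infty)$. The field $X=\phi(u)\nabla u$ is smooth and admissible. On $U=\{u<\varepsilon\}$,
$$
\operatorname{div}_PX+h|X|=\phi(u)\,T+\phi'(u)\,|\nabla^Pu|^2\le\frac{\phi(u)}\varepsilon\Big(\varepsilon T-2\,|\nabla^Pu|^2\Big)<0 .
$$
The left side vanishes outside $U$. Integrating against $V$ proves (a) and (b).

The function $u$ does not depend on the metric. The conditions (5) are strict inequalities on compact sets, and they involve only the metric and its first derivatives. So for large $i$ they hold for $g_i$, with the same $\varepsilon$ and hence the same $U$. This proves (c). ∎

### Free boundaries

Since $u$ need not be a distance function, we can also make it satisfy a Neumann condition. This gives the main theorem of [LZ] without constructing foliations.

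**Theorem 3** (Li–Zhou). *Let $M$ be a smooth Riemannian $n$-manifold with boundary. Let $N\subset M$ be a closed domain whose relative boundary $S$ is a smooth hypersurface meeting $\partial M$ orthogonally along $\partial S=S\cap\partial M$. Suppose that at $p\in\partial S$ the $m$ smallest principal curvatures of $S$, with respect to the normal pointing into $N$, have positive sum.*

*Then some neighborhood of $p$ is disjoint from the support of every $m$-varifold $V$ that is supported in $N$ and satisfies $\delta V(X)=0$ for all compactly supported $C^1$ fields $X$ on $M$ tangent to $\partial M$.*

*Proof.* Take collar coordinates centered at $p$ in which $M=\{x_1\ge0\}$ and $\partial_1$ is normal to $\partial M$ along $\partial M$. By orthogonality, $\partial_1$ is tangent to $S$ along $\partial S$. So, after a linear change of $x_2,\dots,x_n$, in a small closed half-ball $B$ we have
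$$
N=\{x_n\ge f(x_1,\dots,x_{n-1})\},\qquad \partial_1f=0\ \text{ where }x_1=0 .
$$
Put $u=x_n-f+|x|^4$. Then $\partial_1u=0$ where $x_1=0$, so $\nabla u$ is tangent to $\partial M$.

The compact sets $K_\varepsilon=N\cap B\cap\{u\le\varepsilon\}$ shrink to $p$. The proofs of (1) and (2) apply with $S$ in place of $\partial N$ and $x_n-f$ in place of $x_n$.

Choose a smooth cutoff $\chi$ on $M$ that is supported in $B$ and equals $1$ near $p$. Fix $\varepsilon$ so small that (2) holds and $\chi=1$ near $K_\varepsilon$. With $w=\max(\varepsilon-u,0)$, the field $X=\chi w^2\nabla u$ is tangent to $\partial M$. By (3), $\operatorname{div}_PX$ is negative over $N\cap B\cap\{u<\varepsilon\}$. It is zero over the rest of $N$. Since $V$ is supported in $N$ and $\delta V(X)=0$, we conclude that $\mu_V(B\cap\{u<\varepsilon\})=0$. ∎
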